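\documentclass[10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bN}{\mathbb N}
\newcommand{\bU}{\mathbb U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\co}{\mathfrak o}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\convex}{\mathrm{convex}}
\newcommand{\val}{\mathbf v}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Convexity, exchange, and spherical completions]{Convexity, Exchange, and $T$-$\lambda$-Spherical Completions of o-minimal Structures}
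\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplansky's theorem on maximally valued fields has an analogue, due to Freni, for o-minimal fields with a non-trivial $T$-convex valuation ring. For each uncountable cardinal $\lambda$ there is, up to isomorphism, exactly one $\lambda$-spherically complete elementary extension obtained by successively filling empty intersections of fewer than $\lambda$ nested balls. It embeds in every $\lambda$-spherically complete elementary extension and has the same residue field as the base.

I give a short proof. The analysis of a single step reduces to the three-chord inequality for convex functions, and uniqueness reduces to two applications of the exchange property. Freni's amalgamation lemma, his classification of unary types, and the definable spherical completeness of $T_\convex$ are also recovered.
\end{abstract}

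\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
By Kaplansky \cite{kaplansky}, a valued field of residue characteristic $0$ has a spherically complete immediate extension, unique up to isomorphism. The same is true for power-bounded o-minimal fields with a $T$-convex valuation and their elementary extensions \cite[Cor.~1.12]{kaplan}. In the presence of an exponential it fails, since no model is spherically complete \cite{kks}. Freni \cite{freni} found a substitute that works for every o-minimal theory of fields, by bounding the number of balls to be intersected.

His proof has two substantial steps. The first shows that filling one empty intersection of balls neither realizes the cut just above the valuation ring nor enlarges the residue field. These two assertions are proved separately \cite[Props.~3.2 and 3.3]{freni}. The former rests on \cite[Lemma~3.1]{freni}, which transports a module structure along a definable function and studies its trace on the residue field. The second step is an amalgamation lemma \cite[Lemma~3.22]{freni}. It is proved by a recursion that rewrites one transfinite construction while embedding another, carrying four invariants through the limit stages.

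The purpose of this note is to replace each step by an argument of a few lines. The three theorems below are Freni's; the contribution is the proofs.

\subsection{Setting}
Fix a complete o-minimal theory $T$ expanding the theory of real closed fields, and an uncountable cardinal $\lambda$. For $\bE\preceq\bU\models T$ and $S\subseteq\bU$, the definable closure of $\bE\cup S$ is an elementary substructure of $\bU$, denoted by $\bE\gen S$. Types are taken in the language of $T$.

The models of $T_\convex$ are the pairs $(\bE,\cO)$ where $\bE\models T$ and $\cO\neq\bE$ is a convex subring closed under all continuous $\emptyset$-definable functions $\bE\to\bE$ \cite{dl}. Write $\co$ for the maximal ideal of $\cO$, and $\bE^{>\cO}$ for the set of elements of $\bE$ above $\cO$. An \emph{extension} of $(\bE,\cO)$ always means an elementary extension.

A \emph{ball} is a set $a+b\cO$ or $a+b\co$ with $a,b\in\bE$ and $b\ne0$. A \emph{nest} is a non-empty set of balls totally ordered by inclusion; call it \emph{hollow} if its intersection is empty. The model $(\bE,\cO)$ is \emph{$\lambda$-spherically complete} if it has no hollow nest of fewer than $\lambda$ balls.

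A hollow nest determines a cut of $\bE$. The lower side consists of the elements lying below some ball of the nest, and the upper side of those lying above some ball. Such a cut, and any element realizing it, is \emph{weakly immediate} (\emph{wim}) over $(\bE,\cO)$. It is \emph{$\lambda$-bounded} if the nest can be chosen with fewer than $\lambda$ balls.

An extension $(\bF,\cO_\bF)$ of $(\bE,\cO)$ is \emph{$\lambda$-bounded wim-constructible} if $\bF=\bE\gen{x_i:i<\alpha}$ for an ordinal $\alpha$, where each $x_i$ is $\lambda$-bounded wim over $\bF_i:=\bE\gen{x_k:k<i}$ with the ring $\cO_\bF\cap\bF_i$. The sequence $(x_i)_{i<\alpha}$ is then a \emph{construction} of $\bF$. These notions agree with those of \cite{freni} (Remark~\ref{rmk:defs}).

\subsection{Main results}
The first result sorts the extensions generated by one element.

\begin{thmA}\label{thm:A}
Let $(\bE,\cO)\models T_\convex$, $\bE\prec\bU\models T$ and $x\in\bU\setminus\bE$. At most one of the following kinds of element generates $\bE\gen x$ over $\bE$:
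\begin{enumerate}
\item an element $y$ that is wim over $(\bE,\cO)$;
\item an element $b$ with $\cO<b<\bE^{>\cO}$;
\item an element $z$ such that $\bK$ is cofinal in $\bK\gen z$, where $\bK$ is maximal among the elementary substructures of $\bE$ contained in $\cO$;
\item an element $d>\bE$.
\end{enumerate}
The condition in $(3)$ does not depend on the choice of $\bK$.
\end{thmA}

The second is the main theorem of \cite{freni}.

\begin{thmA}\label{thm:B}
Every $(\bE,\cO)\models T_\convex$ has an extension that is both $\lambda$-spherically complete and $\lambda$-bounded wim-constructible. Any two such extensions are isomorphic over $\bE$. Each has the same residue field as $(\bE,\cO)$ and embeds elementarily over $\bE$ in every $\lambda$-spherically complete extension of $(\bE,\cO)$.
\end{thmA}

An extension as in Theorem~\ref{thm:B} is a \emph{$T$-$\lambda$-spherical completion}, or here just a \emph{completion}.

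\begin{thmA}\label{thm:C}
No model of $T_\convex$ has a definable family of balls forming a hollow nest. In other words, $T_\convex$ is definably spherically complete.
\end{thmA}

The first step of the proof is Lemma~\ref{lem:chord}. Near a wim cut a definable function is convex or concave. If it is bounded there, it therefore varies only infinitesimally on a much smaller interval around the cut. This controls the residue field, and applied to a reciprocal it also excludes the cut above $\cO$.

The second step is Lemma~\ref{lem:exchange}. Embed one completion in another, sending each generator to the earliest available realization of its cut. The lemma shows afterwards that this embedding is onto, so nothing about the remainder of the target has to be maintained during the recursion. Amalgamation then becomes a consequence of uniqueness (Corollary~\ref{cor:amalg}).

Both steps have precedents. The inequality in Lemma~\ref{lem:chord} is the classical one behind the local Lipschitz continuity of convex functions. Mean value estimates are a common tool in $T$-convex fields, for example in \cite{kaplan}. The closest ones I know are in \cite[Sec.~3.1]{absorbed}, which characterizes in terms of $f'(x)$ when $f(x)$ is close to an element of $\bE$. Lemma~\ref{lem:chord} can be viewed as a direct form of a combination of two of those criteria. In that paper, however, the omission of the cut above $\cO$ is quoted from \cite{freni} or from Tressl \cite{tressl05}, and the residue field is treated by a separate argument. According to \cite{freni}, this omission can be derived from \cite[Thm.~5.2]{tressl05}; I have not compared the present argument with the proof of that theorem.

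The rule of choosing the earliest realization is the one used in \cite[Lemma~3.22]{freni}. What is new is the direct proof of surjectivity. Exchange arguments for cuts go back to Marker \cite{marker} and to the independent cuts of Shelah \cite[Sec.~2]{shelah}. Uniqueness theorems for other completions, built in prescribed stages, are in \cite{shelah} and \cite{tressl06}.

\subsection{Structure of the paper}
Section~\ref{sec:setup} states the facts quoted from the literature and proves one lemma on nests. Section~\ref{sec:main} proves Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}, in this order. No result of \cite{freni} is used. The proof of Theorem~\ref{thm:B} needs only Facts~\ref{fact:omin} and \ref{fact:qe}, Lemma~\ref{lem:nest}, Lemma~\ref{lem:chord} and Proposition~\ref{prop:wim} before the argument of Subsection~\ref{ssec:wimc}.

\section{Set-up}\label{sec:setup}

\subsection{Review of o-minimality and \texorpdfstring{$T$}{T}-convexity}
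A cut is \emph{non-principal} if both sides are non-empty, the lower side has no maximum, and the upper side has no minimum. ``Monotone'' is meant in the weak sense. We use the mean value theorem for definable functions and the following basic facts (see \cite{ps} and \cite[Chs.~3 and 7]{tame}).

\begin{fact}\label{fact:omin}
Let $\bE\prec\bU\models T$ and $x\in\bU\setminus\bE$.
\begin{enumerate}
\item The cut of $x$ over $\bE$ determines $\tp(x/\bE)$, and hence $\bE\gen x$ up to isomorphism over $\bE$.
\item (Exchange.) If $y\in\bE\gen x\setminus\bE$, then $x\in\bE\gen y$.
\item Suppose the cut of $x$ is non-principal and $f$ is an $\bE$-definable unary function. Then every $\bE$-definable set containing $x$ contains an interval $[a,b]\ni x$, with $a,b\in\bE$, on which $f$ is differentiable and both $f$ and $f'$ are monotone. In particular $f(x)$ lies between $f(a)$ and $f(b)$, so $\bE$ is cofinal in $\bE\gen x$.
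\end{enumerate}
\end{fact}

The next fact is the relative quantifier elimination of \cite[(3.10)]{dl}, applied after adding symbols for the $\emptyset$-definable functions.

\begin{fact}[van den Dries and Lewenberg]\label{fact:qe}
If $(\bE,\cO)$ and $(\bF,\cO_\bF)$ are models of $T_\convex$ with $\bE\preceq\bF$ and $\cO_\bF\cap\bE=\cO$, then $(\bE,\cO)\preceq(\bF,\cO_\bF)$.
\end{fact}

Thus, inside an extension $(\bU,\cO_\bU)$ of $(\bE,\cO)$, each $\bF$ with $\bE\preceq\bF\preceq\bU$ is a model of $T_\convex$ with the ring $\cO_\bU\cap\bF$, and all inclusions among these models are elementary. We give intermediate models this ring and often omit it from the notation.

The last fact combines \cite[(2.12)]{dl} with \cite[Thm.~2.1]{ms}. It is needed only for case (3) of Theorem~\ref{thm:A}.

\begin{fact}[van den Dries and Lewenberg; Marker and Steinhorn]\label{fact:tame}
Let $(\bE,\cO)\models T_\convex$ and let $\bK$ be maximal among the elementary substructures of $\bE$ contained in $\cO$. Then $\cO=\bK+\co$, and $X\cap\bK^n$ is definable in $\bK$ for every $X\subseteq\bE^n$ definable in $\bE$.
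\end{fact}

\subsection{Nests and weakly immediate types}
For a set $B$ definable in $(\bE,\cO)$, write $B(\bU)$ for the set defined by the same formula in an extension $(\bU,\cO_\bU)$.

\begin{lemma}\label{lem:nest}
Let $\cN$ be a hollow nest in $(\bE,\cO)$, with cut $p$.
\begin{enumerate}
\item The cut $p$ is non-principal. Given $a<p<b$ in $\bE$, there are $c,d\in\bE$ with
\[a<c<p<d<b\qquad\text{and}\qquad\frac{d-c}{c-a},\ \frac{d-c}{b-d}\in\co.\]
\item In an extension $\bU$, the realizations of $p$ are the points of $\bigcap_{B\in\cN}B(\bU)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $B\in\cN$ meets both sides of $p$. Indeed, as $\cN$ is hollow, it contains a ball $B'\subsetneq B$. Balls are cosets of convex subgroups, so for $e\in B'$ and $t\in B\setminus B'$ the points $t$ and $2e-t$ of $B$ lie on opposite sides of $B'$.

(1) Choose $B\in\cN$ missing $a$ and $b$, so that $a<B<b$, and choose $c<p<d$ in $B$. The ball $B$ is a coset of an $\cO$-module which contains $d-c$ but neither $c-a$ nor $b-d$. Hence both quotients lie in $\co$. This also shows that $p$ is non-principal.

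(2) A realization of $p$ lies between two points of each $B\in\cN$, hence in $B(\bU)$. Conversely, an element of $\bE$ lying below or above $B$ also lies below or above $B(\bU)$. So a point of the intersection realizes $p$.
\end{proof}

By (2), a $\lambda$-spherically complete extension of $(\bE,\cO)$ realizes every $\lambda$-bounded wim cut of $(\bE,\cO)$.

\begin{remark}\label{rmk:defs}
Let $x\notin\bE$ lie in an extension with valuation $\val$. In \cite[Defs.~2.8 and 3.13]{freni}, $x$ is called wim if $\val(x-\bE)$ has no maximum, and $\lambda$-bounded if this set has cofinality less than $\lambda$. This matches our definition. If $x$ realizes the cut of a hollow nest $\cN$, pick $c_B\in B$ for each $B\in\cN$. Then $\val(x-c_B)>\val(x-c)$ for all $c\in\bE\setminus B$, so $\val(x-\bE)$ has no maximum and has cofinality at most $|\cN|$. Conversely, if $(\val(x-c_i))_{i<\kappa}$ is strictly increasing and cofinal in $\val(x-\bE)$, with $\kappa$ a limit ordinal, then the balls $c_i+(c_{i+1}-c_i)\cO$ form a hollow nest whose cut is realized by $x$.
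\end{remark}

\section{Main results}\label{sec:main}

Throughout this section $(\bE,\cO)\models T_\convex$.

\subsection{Unary types in \texorpdfstring{$T_\convex$}{T convex}}

\begin{lemma}\label{lem:chord}
Let $x$ be wim over $(\bE,\cO)$, and let $y\in\bE\gen x$ satisfy $|y|\le k$ for some $k\in\cO$. Then there are $u,w\in\bE$ with $u\le y\le w$ and $w-u\in\co$.
\end{lemma}

\begin{proof}
Write $y=f(x)$ with $f$ definable over $\bE$. By Fact~\ref{fact:omin}(3) there are $a<x<b$ in $\bE$ such that on $[a,b]$ we have $|f|\le k$ and both $f$ and $f'$ are monotone. Take $c,d$ as in Lemma~\ref{lem:nest}(1). By the mean value theorem and the monotonicity of $f'$, the slope of the chord of $f$ over $[c,d]$ lies between the slopes of the chords over $[a,c]$ and $[d,b]$. Therefore
\[|f(d)-f(c)|\le 2k\max\Big\{\frac{d-c}{c-a},\ \frac{d-c}{b-d}\Big\}\in\co.\]
Since $y$ lies between $f(c)$ and $f(d)$, these two values serve as $u$ and $w$.
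\end{proof}

\begin{proposition}\label{prop:wim}
Let $x$ be wim over $(\bE,\cO)$ and $\bF=\bE\gen x$.
\begin{enumerate}
\item No $b\in\bF$ satisfies $\cO<b<\bE^{>\cO}$. Hence the convex hull $\cO_\bF$ of $\cO$ is the only convex subring of $\bF$ whose intersection with $\bE$ is $\cO$.
\item $(\bF,\cO_\bF)$ has the same residue field as $(\bE,\cO)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given such a $b$, Lemma~\ref{lem:chord} yields $u\le 1/b\le w$ in $\bE$ with $w-u\in\co$. From $0<1/w\le b$ we get $1/w\in\cO$, so $w>\co$. Then $u>\co$ too, and $b\le1/u\in\cO$, a contradiction. For the second assertion, a convex subring lying over $\cO$ and larger than $\cO_\bF$ would contain such a $b$.

(2) For $y\in\cO_\bF$ take $u,w$ as in Lemma~\ref{lem:chord}. Then $0\le y-u\le w-u\in\co$, so $u\in\cO$ and $y$ has the same residue as $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
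Fix $\bK$ as in (3). By Fact~\ref{fact:tame}, $\cO=\bK+\co$, so $\cO$ is the convex hull of $\bK$ in $\bE$. For $z\in\bU\setminus\bE$ the following are equivalent:
\begin{itemize}
\item[(a)] $\bK$ is cofinal in $\bK\gen z$;
\item[(b)] $|z|$ is bounded by an element of $\cO$, and for each $c\in\cO$ there is $e\in\bE$ with $\co<e<|z-c|$;
\item[(c)] strictly between $z$ and any element of $\bE$ there is an element of $\bK$.
\end{itemize}
For (a)$\Rightarrow$(b), write $c\in k+\co$ with $k\in\bK$, and bound $|z|$ and $1/|z-k|$ by elements of $\bK$. For (b)$\Rightarrow$(c), let $c\in\bE$, say $c<z$. If $c\notin\cO$, take any element of $\bK$ below $z$; otherwise take the element of $\bK$ in $c+e/2+\co$. Finally, as $\cO\neq\bE$, (c) makes the cuts of $z$ over $\bK$ and over $\bE$ non-principal, and (a) follows by Fact~\ref{fact:omin}(3). Since (b) does not mention $\bK$, the choice of $\bK$ is immaterial.

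The generators in (1), (2) and (3) have non-principal cuts over $\bE$. So in these cases $\bE$ is cofinal in $\bE\gen x$, which excludes (4). Case (1) excludes (2) by Proposition~\ref{prop:wim}(1). It excludes (3) because the conclusion of Lemma~\ref{lem:chord} for $z$ contradicts (b).

Suppose that (2) and (3) both hold, and write $b=f(z)$ with $f$ definable over $\bE$. By Fact~\ref{fact:omin}(3) and (c), $f$ is monotone on an interval $I\ni z$ with endpoints in $\bK$. Replacing $z$ by $-z$ if necessary, assume that it is increasing. For $t\in I\cap\bK$,
\[t<z\iff f(t)<b\iff f(t)<s\ \text{ for some }s\in\bK.\]
By Fact~\ref{fact:tame}, applied to $\{(t,s):f(t)<s\}$, the set of these $t$ is definable in $\bK$. So it has a supremum in $\bK$, although the cut of $z$ over $\bK$ is non-principal. This is a contradiction.
\end{proof}

\subsection{Wim-constructible extensions}\label{ssec:wimc}
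The next lemma involves no valuation.

\begin{lemma}\label{lem:exchange}
Let $\bE\preceq\bM\models T$, and let $(x_i)_{i<\alpha}$ and $(z_j)_{j<\beta}$ be sequences in $\bM$. Put $\bM_i=\bE\gen{x_k:k<i}$, $\bA_j=\bE\gen{z_k:k<j}$ and $\bA=\bA_\beta$. Assume that for all $j<\beta$ and $i\le\alpha$,
\begin{equation}\tag{$*$}\label{eq:greedy}
\text{if $\bA_j\gen{\bM_i}$ realizes $\tp(z_j/\bA_j)$, then $z_j\in\bA_j\gen{\bM_i}$.}
\end{equation}
If $i<\alpha$ is such that $\bM_i\subseteq\bA$ and $\bA$ realizes $\tp(x_i/\bM_i)$, then $x_i\in\bA$.
\end{lemma}

\begin{proof}
We may assume $x_i\notin\bM_i$. Let $p$ be the cut of $x_i$ over $\bM_i$. The models $\bB_j:=\bA_j\gen{\bM_i}$, for $j\le\beta$, form a continuous chain from $\bM_i$, which omits $p$, to $\bA$, which realizes it. So for some $j<\beta$ the model $\bB_j$ omits $p$, while $\bB_{j+1}=\bB_j\gen{z_j}$ contains a realization $x'$ of $p$. In particular $z_j\notin\bB_j$.

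Every element between $x'$ and $x_i$ realizes $p$, so none lies in $\bB_j$. Hence $x'$ and $x_i$ have the same type over $\bB_j$. By exchange, $z_j=g(x')$ for some $\bB_j$-definable function $g$. Then $g(x_i)$ realizes $\tp(z_j/\bA_j)$ and lies in $\bB_j\gen{x_i}=\bA_j\gen{\bM_{i+1}}$. By \eqref{eq:greedy}, $z_j\in\bB_j\gen{x_i}$. By exchange again, $x_i\in\bB_j\gen{z_j}\subseteq\bA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Existence.} Let $\bU$ be any $\lambda$-spherically complete extension of $(\bE,\cO)$, for instance a $\lambda$-saturated one. As long as $\bF_i=\bE\gen{x_k:k<i}$ is not $\lambda$-spherically complete, it has a $\lambda$-bounded wim cut, and we choose $x_i\in\bU$ realizing it. The $x_i$ are distinct, so the process stops, and it stops at a completion. Thus every $\lambda$-spherically complete extension contains a completion as an elementary substructure. The embedding assertion will therefore follow from uniqueness.

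\emph{Residue field.} By Proposition~\ref{prop:wim} and induction along a construction, a $\lambda$-bounded wim-constructible extension has the same residue field as $(\bE,\cO)$.

\emph{Uniqueness.} Let $\bM$ and $\bN$ be completions, with constructions $(x_i)_{i<\alpha}$ and $(y_j)_{j<\beta}$. Put $\bM_i=\bE\gen{x_k:k<i}$ and $\bN_j=\bE\gen{y_k:k<j}$. We build an increasing chain of embeddings $\varphi_j\colon\bN_j\to\bM$ of models of $T_\convex$, elementary and with images $\bA_j$. Start with the inclusion of $\bE$ and take unions at limits.

Given $\varphi_j$ with $j<\beta$, the image $q$ of the cut of $y_j$ over $\bN_j$ is a $\lambda$-bounded wim cut of $\bA_j$, so $\bM$ realizes it. Take the least $i\le\alpha$ such that $\bA_j\gen{\bM_i}$ realizes $q$, and choose a realization $z_j\in\bA_j\gen{\bM_i}$. By Fact~\ref{fact:omin}(1), $y_j\mapsto z_j$ extends $\varphi_j$ to an isomorphism $\varphi_{j+1}\colon\bN_{j+1}\to\bA_j\gen{z_j}$ of models of $T$. It respects the valuation rings by Proposition~\ref{prop:wim}(1), so it is elementary into $\bM$ by Fact~\ref{fact:qe}.

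The minimal choice of $i$ at each step gives \eqref{eq:greedy}. The final image $\bA=\bA_\beta$ is isomorphic to $\bN$, so it is $\lambda$-spherically complete. We show by induction on $i<\alpha$ that $x_i\in\bA$. The inductive hypothesis gives $\bM_i\subseteq\bA$. The cut of $x_i$ over $\bM_i$ is $\lambda$-bounded wim, so $\bA$ realizes it, and $x_i\in\bA$ by Lemma~\ref{lem:exchange}. Hence $\bA=\bM$, and $\varphi_\beta$ is an isomorphism over $\bE$.
\end{proof}

\begin{corollary}\label{cor:amalg}
Let $\bF$ and $\bF'$ be $\lambda$-bounded wim-constructible extensions of $(\bE,\cO)$, and let $\bM$ be a completion of $\bF'$. Then there is an elementary embedding $\sigma\colon\bF\to\bM$ over $\bE$ such that $\bM$ is $\lambda$-bounded wim-constructible over both $\sigma(\bF)$ and $\bF'$.
\end{corollary}

\begin{proof}
Let $\bN$ be a completion of $\bF$. Concatenating constructions shows that $\bM$ and $\bN$ are both completions of $(\bE,\cO)$. Restrict to $\bF$ an isomorphism $\bN\to\bM$ over $\bE$.
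\end{proof}

With $\bF'=\bE$, this shows that the completion contains a copy of every $\lambda$-bounded wim-constructible extension.

\subsection{On definable spherical completeness}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that a definable family of balls in $(\bE,\cO)$ is a hollow nest, with cut $p$. The lower side $D$ of $p$ is then definable in $(\bE,\cO)$. As $p$ is non-principal, every interval of $\bE$ around $p$ meets both $D$ and its complement. By compactness, some extension $\bU$ contains realizations $x,x'$ of $p$ with $x\in D(\bU)$ and $x'\notin D(\bU)$.

The isomorphism $\bE\gen x\to\bE\gen{x'}$ over $\bE$ sending $x$ to $x'$ respects the valuation rings, by Proposition~\ref{prop:wim}(1). By Fact~\ref{fact:qe}, $x$ and $x'$ therefore satisfy the same formulas over $(\bE,\cO)$. This is a contradiction.
\end{proof}

\subsection{Some remarks}

\begin{remark}
Lemma~\ref{lem:chord} and Proposition~\ref{prop:wim} do not use $T$-convexity, so they hold for every convex subring of an o-minimal field. In Theorems~\ref{thm:B} and \ref{thm:C}, $T$-convexity enters only through Fact~\ref{fact:qe}.
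\end{remark}

\begin{remark}
As in \cite[Thm.~B]{freni}, uniqueness is asserted among $\lambda$-bounded wim-constructible extensions. The proof uses a construction on each side. It does not address whether intermediate extensions of a wim-constructible extension are again wim-constructible, which is asked in \cite[Sec.~3.4]{freni}.
\end{remark}

\end{document}
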